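\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,latexsym}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\def\proof{\noindent{\bf Proof.\ }}
\def\qed{~\hbox{$\Box$}\medskip}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ch}{ch}
\def\cT{{\mathcal T}}
\def\cJ{{\mathcal J}}
\def\cO{{\mathcal O}}
\def\cI{{\mathcal I}}
\def\cN{{\mathcal N}}
\def\cA{{\mathcal A}}

\begin{document}

\title{\bf Schur positivity for multisingularities\\
holds exactly up to two points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Using cone classes and the asymptotics of interpolation at multiple points,
we determine how far the Schur positivity of Thom polynomials extends to
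multisingularities. The residual polynomial of any two stable classes of
singularities is, after a change of sign, a nonzero nonnegative combination
of Schur functions. For every number $r\ge 3$ of points, and in every relative
dimension, the corresponding statement with the sign $(-1)^{r-1}$ is false.
\end{abstract}

\section{Introduction}

Many problems of enumerative geometry concern several points of the source of
a map which have a common image.\footnote{We work over the complex numbers.}
Double points of projections, multisecants, and hypersurfaces with several
singular points are of this kind. Kazarian \cite{Ka} found that the classes of
all such {\it multisingularity} loci are expressed through universal
{\it residual polynomials} $R_{\Sigma_1,\ldots,\Sigma_r}$, and Ohmoto \cite{O}
gave an algebro-geometric proof of their existence (cf. also \cite{KR}).

For $r=1$ the residual polynomial is the Thom polynomial. Pragacz and Weber
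\cite{PW} proved that its Schur coefficients are nonnegative and not all zero.
This was later extended to Lagrangian and Legendrian singularities
\cite{MPW1}, \cite{MPW2}, again for a single point.

For several points, the classical formulas suggest the following
{\it sign rule}: the polynomial $(-1)^{r-1}R_{\Sigma_1,\ldots,\Sigma_r}$ is a
nonnegative combination of Schur functions. The rule can be read off from the
double point formula \cite[\S 9.3]{F}, from the triple point formula
\cite{Kl}, and from the quadruple point formula of Marangell and Rim\'anyi
\cite{MR}. For all multiple point formulas it would follow from \cite{PW} and
the relation with Morin singularities conjectured in \cite{MR}
(cf. \cite{BS}). Alternating signs also appear in the linear forms of Kleiman
and Piene which govern nodal curves \cite{KP}. We know of no earlier result on
the rule for general multisingularities, even for $r=2$.

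We prove that {\it in each relative dimension, the sign rule holds for all
$r$-tuples of singularities if and only if $r\le 2$} (Theorem \ref{main}).

For two points, we recover $-R_{\Sigma_1,\Sigma_2}$ from an invariant cone
which records their collisions. The Fulton--Lazarsfeld theory \cite{FL} then
applies as in \cite{PW}. For more points, the rule fails for Thom--Boardman
classes, and in particular for hypersurfaces with three ordinary points of
high multiplicity. A simultaneous collision of three points contributes with
the sign opposite to that of two successive collisions, and we show that in
large corank it prevails.

The description of correction terms by contributions of diagonals goes back to
\cite[Chap.~6 and 9]{F}. It was used for nodal curves by Qviller \cite{Q}, and
for tautological integrals by Rennemo \cite{Re}.

\section{Residual polynomials}\label{res}

Fix $\ell\in{\bf Z}$. Let $E={\bf C}^m$ and $F={\bf C}^n$, where $n-m=\ell$,
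and let
$$
\cJ=\bigl(\oplus_{i=1}^q \Sym^iE^*\bigr)\otimes F
$$
be the space of $q$-jets of germs $(E,0)\to(F,0)$. By a {\it class of
singularities} we mean an irreducible closed algebraic subset
$\Sigma\subset\cJ$ invariant under the contact group. Thus $\Sigma$ is the
closure of an orbit or of a family of orbits. If $\ell\le 0$, we assume that
$\Sigma$ contains no submersion. Such a class is stable: it determines, by
suspension, a class of the same codimension for each pair $(m+j,n+j)$, which
we denote by the same letter. Its Thom polynomial $\cT^\Sigma$ is its
$GL(E)\times GL(F)$-equivariant class.

Fix classes $\Sigma_1,\ldots,\Sigma_r$ of codimensions
$\sigma_1,\ldots,\sigma_r$. Our assumptions give $\sigma_i+\ell>0$. Let
$\varphi:M\to N$ be a proper, locally stable morphism of smooth
quasi-projective varieties with $\dim N-\dim M=\ell$. For a nonempty
$B\subset\{1,\ldots,r\}$, consider the tuples $(x_i)_{i\in B}$ of distinct
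points of $M$ with a common image, such that the germ of $\varphi$ at $x_i$
belongs to $\Sigma_i$. Let $\nu_B\in H^\bullet(N,{\bf Q})$ be the push-forward
of the class of the closure of this set in $M^B$.

\begin{theorem}\label{KO}{\rm (\cite{Ka}, \cite[Theorem 4.17]{O})}
There are unique polynomials $R_B\in{\bf Q}[c_1,c_2,\ldots]$, depending only
on $(\Sigma_i)_{i\in B}$, such that for every $\varphi$ as above
$$
\nu_B=\sum_{\pi}\ \prod_{B'\in\pi}\varphi_*R_{B'}\,.
$$
Here $\pi$ runs over the set partitions of $B$, and the polynomials are
evaluated at $c_i=c_i(\varphi^*TN-TM)$.
\end{theorem}

With commuting variables $t_i$ such that $t_i^2=0$, and
$t^B=\prod_{i\in B}t_i$, this reads
\begin{equation}\label{log}
\log\Bigl(1+\sum_B\nu_B\,t^B\Bigr)=\sum_B\varphi_*R_B\ t^B\,.
\end{equation}
The polynomial $R_{\Sigma_1,\ldots,\Sigma_r}:=R_{\{1,\ldots,r\}}$ is
homogeneous of degree
$$
c=\sigma_1+\cdots+\sigma_r+(r-1)\ell\,.
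$$
Note that $n+c>m$.

We shall use Theorem \ref{KO} only for the {\it universal complete
intersections}. Let $X={\bf P}^m$, with hyperplane class $H$. Let $N$ be the
product of the complete linear systems $|d_1H|,\ldots,|d_nH|$, with hyperplane
classes $b_1,\ldots,b_n$. Let $M\subset N\times X$ be the zero scheme of the
tautological section of ${\mathcal F}=\oplus_j\cO(d_jH+b_j)$, and let
$\varphi:M\to N$ be the projection. Then $M$ is smooth,
$\varphi^*TN-TM={\mathcal F}-TX$, and the germ of $\varphi$ at $(f,x)$ is
contact equivalent to a suspension of the germ of $f$ at $x$.

For large $d_j$, the jets of $f$ of any given order at any given number of
points are independent. By the theorems of Tougeron and Mather (cf. \cite{W}),
the map $\varphi$ is then locally stable over the complement of a closed
subset of $N$ of arbitrarily large codimension. Hence, for large $d_j$,
Eq.~(\ref{log}) holds as an identity of polynomials in $b_1,\ldots,b_n$.

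Let $R(E,F)$ be any polynomial of degree $c$ in the Chern classes of two
bundles of ranks $m$ and $n$. Write $R(0;b)$ for its value when $E$ is trivial
and $F$ has Chern roots $b_1,\ldots,b_n$. The class
$$
\varphi_*R=\int_X c_n({\mathcal F})\,R(TX,{\mathcal F})
$$
is a polynomial of degree at most $m$ in the $d_j$. By Taylor's formula, its
part of degree $m$ is
\begin{equation}\label{top}
\frac1{m!}\Bigl(\sum_j d_j\frac{\partial}{\partial b_j}\Bigr)^m
\bigl(b_1\cdots b_n\,R(0;b)\bigr)\,.
\end{equation}
After the substitution $d_j=b_j$, Euler's identity turns (\ref{top}) into
\begin{equation}\label{euler}
\binom{n+c}{m}\,b_1\cdots b_n\,R(0;b)\,.
\end{equation}
So the classes $\varphi_*R$, for large $d_j$, determine $R(0;b)$.

\section{Schur function expansions}

We keep the conventions of \cite{PW}. Put $S_i=S_i(E^*-F^*)=c_i(F-E)$. For a
partition $I=(i_1\le\cdots\le i_l)$, put
$$
S_I=\bigl|S_{i_p+p-p'}\bigr|_{1\le p,p'\le l}\,.
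$$
These functions form a basis of ${\bf Q}[c_1,c_2,\ldots]$. We define the
numbers $\alpha_I$ by
\begin{equation}\label{alpha}
(-1)^{r-1}R_{\Sigma_1,\ldots,\Sigma_r}=\sum_{|I|=c}\alpha_I\,S_I\,.
\end{equation}
The sign rule says that all the $\alpha_I$ are nonnegative.

If $E$ is trivial, then $S_I$ becomes the classical Schur polynomial
${\cal S}_{I^\sim}(b_1,\ldots,b_n)$ of the conjugate partition. These
polynomials have nonnegative coefficients. For $n\ge c$, those with $|I|=c$
are linearly independent.

\section{Cone classes and nef vector bundles}

We need two consequences of the Fulton--Lazarsfeld theory. The first is the
mechanism of the proof in \cite{PW}.

\begin{theorem}\label{cone}{\rm (\cite[Theorems I and 2.1]{FL}, \cite{PW})}
Let $C$ be a nonzero effective $GL(F)$-invariant cycle of codimension $c\le n$
in a direct sum of copies of $F$. Then its equivariant class is
$\sum_I\beta_I{\cal S}_I(b)$, where $\beta_I\ge0$ and $\sum_I\beta_I>0$.
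\end{theorem}

For divisor classes, we write $D\le D'$ if $D'-D$ is pseudoeffective.

\begin{lemma}\label{nef}
Let $E_1,\ldots,E_l$ be nef vector bundles on a smooth projective variety $Y$,
and let $\theta_j$ be nef divisor classes with $c_1(E_j)\le\theta_j$.
If $\sum i_j=\dim Y$, then
$$
0\le\int_Y\prod_j c_{i_j}(E_j)\le\int_Y\prod_j\theta_j^{\,i_j}\,.
$$
\end{lemma}
\proof
(Cf. \cite[\S 2]{DPS}.) A product of Schur classes of the $E_j$ is the class
of a product of determinantal cones in a nef bundle. So it has nonnegative
degree \cite[\S\S 8.2, 8.3]{La}. Both $c_i$ and $c_1^i-c_i$ are nonnegative
combinations of Schur classes. This gives the assertion for
$\theta_j=c_1(E_j)$. We then replace the factors $c_1(E_j)$ by $\theta_j$ one
at a time. The degree does not decrease, because the other factors are nef.
\qed

We shall use the lemma through the following notation. Let $\xi$ be a linear
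combination of monomials in the Chern classes of nef bundles $E_j$. Replace
each coefficient by its absolute value, and each $c_i(E_j)$ by $\theta_j^i$.
We write $\xi\prec\Xi$ if the result, as a polynomial in some given nef
classes, is bounded by $\Xi$ coefficientwise. This relation is compatible with
sums and products. In top degree it implies $|\int\xi|\le\int\Xi$.

\section{Collisions of two points}

In this section $r=2$, so that $c=\sigma_1+\sigma_2+\ell$.

\begin{proposition}\label{two}
There is a nonzero effective $GL(F)$-invariant cycle of codimension $c$ in a
direct sum of copies of $F$, whose class is $-R_{\Sigma_1,\Sigma_2}(0;b)$.
\end{proposition}
\proof
{\it Step 1: the cycle.} Let $P_0$ be the space of polynomial maps $f:E\to F$
of degree at most $2q+1$ with $f(0)=0$. Let $j_xf\in\cJ$ denote the jet of $f$
at $x$ without its constant term, and put $\cJ^+=F\oplus\cJ$. Consider the
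variety
$$
\Omega=\{f\in P_0:\ j_0f\in\Sigma_1\}\times E\times\Sigma_2
$$
and the $GL(E)\times GL(F)$-equivariant map
$$
\zeta:\Omega\to\cJ^+\,,\qquad \zeta(f,x,\xi)=(f(x),\,j_xf-\xi)\,.
$$
Its zero scheme $Z$ embeds in $P_0\times E$. Thus the normal cone $C_Z\Omega$
is a subscheme of $P_0\times E\times\cJ^+$, of pure codimension
$\sigma_1+\sigma_2+n$.

In the larger space $P_0\times E\times\cJ\times\cJ^+$, this cone is the limit
of the graphs of the multiples of $\zeta$ \cite[Remark 5.1.1]{F}. Its class
there is $\cT^{\Sigma_1}\cT^{\Sigma_2}c_{\rm top}(\cJ^+)$. The cone lies on
the submanifold $\xi=j_xf$, which has normal bundle $\cJ$. Cancelling
$c_{\rm top}(\cJ)$, we see that its class in $P_0\times E\times\cJ^+$ is
$c_n(F)\cT^{\Sigma_1}\cT^{\Sigma_2}$.

For $x\ne0$, the jets of $f$ at $0$ and at $x$ are independent. So the part
$x\neq 0$ of $\Omega$ is an affine bundle over
$\Sigma_1\times\Sigma_2\times(E\setminus0)\times\cJ^+$, and $\zeta$ is the
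last projection. Let $W\subset P_0\times E$ be the closure of
$Z\cap\{x\ne0\}$. It follows that $W$ is irreducible of dimension
$\dim P_0-c$, and that $W\times\cJ^+$ is a component of the cone of
multiplicity one. All the other components lie in $\{x=0\}$. With their
multiplicities, they form an effective invariant cycle $C$ of codimension $c$
in $P_0\times\cJ^+$. Denoting its class by $\Gamma(E,F)$, we get
\begin{equation}\label{excess}
c_n(F)\,\cT^{\Sigma_1}\cT^{\Sigma_2}=[W]+c_m(E)\,\Gamma(E,F)\,.
\end{equation}
As a $GL(F)$-module, $P_0\times\cJ^+$ is a sum of copies of $F$.

\smallskip
{\it Step 2: $C\ne0$.} Let $\Delta_i\subset\Hom(E,F)$ be the set of linear
parts of the jets in $\Sigma_i$. Since $f(tz)/t$ tends to the linear part of
$f$ as $t\to0$, we have $\Delta_i=\Sigma_i\cap\Hom(E,F)$. Hence $\Delta_i$ is
a determinantal variety. Its codimension $\varepsilon_i$ satisfies
$\varepsilon_i\ge-\ell$, because for $\ell\le0$ it contains no surjection.

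Determinantal varieties are nested, say $\Delta_1\subset\Delta_2$. Consider
the affine space of jets with a given linear part $\phi\in\Delta_1$. There,
the fiber of $\Sigma_i$ contains $\phi$, and all its components have
codimension at most $\sigma_i-\varepsilon_i$. Therefore
$$
\codim(\Sigma_1\cap\Sigma_2)\le
\varepsilon_1+(\sigma_1-\varepsilon_1)+(\sigma_2-\varepsilon_2)\le c\,.
$$
Thus $Z\cap\{x=0\}$ has dimension at least $\dim W$, and so it is not
contained in $W$. Since the cone maps onto $Z$, we have $C\ne0$.

\smallskip
{\it Step 3: comparison with $R$.} The torus-equivariant class $[W]$ does not
change if we allow the components of $f$ to have any degrees $d_j\ge2q+1$.
Indeed, write each monomial of degree at least $2q+2$ as $z^{\mu}z^{\mu'}$
with $|\mu|,|\mu'|>q$, and replace it by $z^{\mu}(z-x)^{\mu'}$. This is an
equivariant unitriangular change of basis over $E$. The new basis elements
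have zero $q$-jets at $0$ and $x$. So $W$ is merely multiplied by a vector
space.

Now let $X={\bf P}^m$ and $P=\oplus_jH^0(X,\cO(d_j))$. The product of the
diagonal tori of $GL_{m+1}$ and $GL_n$ acts on $P\times X^2$. Let
${\mathcal X}_i$ be the set of $(f,x_1,x_2)$ such that $f(x_i)=0$ and the germ
of $f$ at $x_i$ belongs to $\Sigma_i$. Let ${\mathcal W}$ be the closure of
the part $x_1\ne x_2$ of ${\mathcal X}_1\cap{\mathcal X}_2$. The equivariant
class
$$
[{\mathcal W}]-[{\mathcal X}_1][{\mathcal X}_2]
$$
vanishes on $\{x_1\ne x_2\}$. At a fixed point $(0,x,x)$, use the standard
affine chart $E=T_xX$, put $F={\mathcal F}_x$, and translate $x_1$ to the
origin. By Eq.~(\ref{excess}), the class restricts there to
$$
c_n(F)[W]-c_n(F)^2\,\cT^{\Sigma_1}\cT^{\Sigma_2}
=-c_n(F)\,c_m(E)\,\Gamma(E,F)\,.
$$
By the localization formulas on $X^2$ and on $X$, its integral over $X^2$ is
$-\int_Xc_n({\mathcal F})\Gamma(TX,{\mathcal F})$. We forget the first torus
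and divide by the second. For the universal complete intersections, this gives
$$
\varphi_*R_{\Sigma_1,\Sigma_2}=\nu_{\{1,2\}}-\nu_{\{1\}}\nu_{\{2\}}
=-\varphi_*\Gamma\,.
$$
By (\ref{top}) and (\ref{euler}), we conclude that
$R_{\Sigma_1,\Sigma_2}(0;b)=-\Gamma(0;b)$.
\qed

\section{Collisions of multiple points}

For $k\ge2$, let $\Theta_k$ be the class of germs $({\bf C}^m,0)\to({\bf
C}^n,0)$ which vanish to order at least $k$. It is the closure of the
Thom--Boardman class $\Sigma^{m,\ldots,m}$, with $k-1$ entries. For $n=1$ its
general member is an ordinary $k$-fold point.

Let $X$ be a smooth projective variety of dimension $m$, and fix
multiplicities $k_i$, $i\in B$. Call a line bundle $L$ {\it adequate} if
$H^0(X,L)$ surjects onto $L\otimes\cO_X/\prod_i{\mathfrak m}_{x_i}^{k_i}$ for
all points $x_i$, distinct or not. High powers of an ample bundle are
adequate, and so is $\cO(d)$ on ${\bf P}^m$ for $d\ge\sum k_i$.

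By a {\it model} we mean a smooth projective variety $Y_B$ with a birational
morphism $(x_i):Y_B\to X^B$. Choose one over which the subschemes defined by
$\prod_i{\mathfrak m}_{x_i}^{k_i}$, for distinct $x_i$, extend to a flat
family $Z\subset Y_B\times X$. Let ${\mathfrak g}_i$ be the ideal of the graph
of $x_i$. By flatness, $\prod_i{\mathfrak g}_i^{k_i}$ annihilates $\cO_Z$. So,
for adequate $L$, the {\it interpolation bundle}
$$
V_B={\rm pr}_*(L\otimes\cO_Z)
$$
is a quotient of the trivial bundle $H^0(X,L)$. As such, it is determined by
its restriction to a dense open set. Its Chern numbers do not depend on the
model, and we pass to higher models without comment.

Filter $\cO_Z$ by the partial products of the factors of
$\prod_i{\mathfrak g}_i^{k_i}$. The successive quotients are sheaves on the
graphs. Hence, in $K_0(Y_B)$,
\begin{equation}\label{K}
[V_B]=\sum_{i\in B}\xi_i\otimes x_i^*L\,,
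\end{equation}
where $\xi_i$ has rank $\binom{m+k_i-1}{m}$ and does not depend on $L$.

Unless stated otherwise, we now take $X={\bf P}^m$ and $L=\cO(d)$, and we put
$h_i=x_i^*H$. By Eq.~(\ref{K}), the number
$$
\cN_B(d)=\int_{Y_B}c_{m|B|}\bigl(V_B^{\oplus n}\bigr)
$$
is a polynomial in $d$ for $d\ge\sum k_i$.

Take $\Sigma_i=\Theta_{k_i}$, and the universal complete intersection with all
$d_j=d$. The tautological section of $\oplus_jV_B\otimes\cO(b_j)$ on
$N\times Y_B$ vanishes on a product of projective bundles over $Y_B$. This
variety is birational to the locus defining $\nu_B$. Consequently, for large
$d$,
\begin{equation}\label{nu}
\nu_B|_{b_1=\cdots=b_n=1}=\cN_B(d)\,.
\end{equation}

We first consider three points of multiplicity $k$, and only the first Chern
class. For $A\subset\{1,2,3\}$ with $a=|A|$, put
$$
v_a(d)=\frac1{(ma)!}\int_{Y_A}c_1(V_A)^{ma}\,,\qquad v_0=1\,,\qquad
w=v_3-3v_2v_1+2v_1^3\,.
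$$

\begin{proposition}\label{three}
The polynomial $w(d)$ has degree at most $m$. If $m\ge100$, there is
$\epsilon>0$ such that, for all large $k$, the coefficient of $d^m$ in $w$ is
at most $-\epsilon\,k^{3m^2+2m}$.
\end{proposition}
\proof
{\it Step 1: reduction to a length.} Put $\rho=\binom{m+k-1}{m}$. The jet
bundle $V_{\{i\}}$ is a sum of $\rho$ copies of $\cO((d-k+1)h_i)$. Let
$\cI_A\subset\cO_{X^3}$ be the ideal of maximal minors of the evaluation map
$$
H^0(X,\cO(d))\otimes\cO_{X^3}\to\oplus_{i\in A}V_{\{i\}}\,.
$$
By adequacy, the cokernel of this map is the direct image of the cokernel of
$\cO(d)\to\oplus_{i\in A}\cO(d)/{\mathfrak g}_i^k$ on $X^3\times X$, and
$\cI_A$ is its zeroth Fitting ideal. Hence $\cI_A$ does not depend on $d$ and
is invariant under the automorphisms of $X$. Moreover,
$\cI_{123}\subset\cI_{ij}$, with equality wherever the third point differs
from $x_i$ and $x_j$. Thus, for each $p\ge 1$, the map
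$$
\psi_p:\ \cO/\cI_{123}^p\ \longrightarrow\ \oplus_{i<j}\,\cO/\cI_{ij}^p
$$
is an isomorphism off the small diagonal. Let $\chi_p$ be the length of
$\coker\psi_p$ minus the length of $\ker\psi_p$, both taken at the generic
point of that diagonal.

On a common model, the evaluation map factors through $V_A$. So $\cI_A$ pulls
back to an invertible ideal $\cO(-D_A)$, and
$$
c_1(V_A)=\rho(d-k+1)\sum_{i\in A}h_i-D_A\,.
$$
Put $h=h_1+h_2+h_3$. For large $p$, the Euler characteristic
$\chi(\cI_A^p(uh))$ is a polynomial in $(u,p)$, whose part of top degree is
$\int(uh-pD_A)^{3m}/(3m)!$. Therefore $w$ is the value at
$(u,p)=(\rho(d-k+1),1)$ of the part of degree $3m$ of
$$
\chi(\cI_{123}^p(uh))-\sum_{i<j}\chi(\cI_{ij}^p(uh))+2\chi(\cO(uh))\,.
$$
This expression equals $\chi(\coker\psi_p(uh))-\chi(\ker\psi_p(uh))$. So it
has degree at most $m$ in $u$, and the coefficient of $u^m$ is $3^m\chi_p/m!$.
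We conclude that $\deg w\le m$, and that the coefficient of $d^m$ in $w$ is
\begin{equation}\label{kappa}
\frac{(3\rho)^m}{m!}\,\kappa\,,\qquad\hbox{where}\quad
\kappa=\lim_{p\to\infty}\frac{\chi_p}{p^{2m}}\,.
\end{equation}

{\it Step 2: the orders of the ideals.} Work in an affine chart $E$ of $X$. By
translation invariance, our ideals are extended from the ring
$\cA={\bf C}[y,z]$ in the $2m$ coordinates of $y=x_2-x_1$ and $z=x_3-x_1$.
From now on we regard $\psi_p$ as a map of graded $\cA$-modules. Then $\chi_p$
is a difference of dimensions of vector spaces.

The ideal $\cI_{12}$ comes from a nonzero $GL(E)$-invariant ideal of
${\bf C}[y]$, and such an ideal is a power of the maximal ideal. Hence
$$
\cI_{12}=(y)^{o_2}\,,\qquad\cI_{13}=(z)^{o_2}\,,\qquad\cI_{23}=(y-z)^{o_2}\,,
$$
where $o_a$ denotes the least degree of a nonzero element of $\cI_A$.

Write the evaluation matrix with columns indexed by monomials, and rows
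indexed by the derivatives of order less than $k$ at the points. A maximal
minor is homogeneous. Its degree is the sum of the degrees of its monomials
minus the sum of the orders of the derivatives. Let ${\rm HF}_a(j)$ be the
number of conditions that $a$ general $k$-fold points impose on forms of
degree $j$. For a nonzero minor, the least possible value of the first sum is
$\sum_{j\ge0}(a\rho-{\rm HF}_a(j))$. The second sum is
$a\sum_{j\ge0}(\rho-{\rm HF}_1(j))$. Thus
$$
o_a=\sum_{j\ge0}\bigl(a\,{\rm HF}_1(j)-{\rm HF}_a(j)\bigr)\,.
$$
Three general points can be moved to coordinate points of ${\bf P}^m$. Then
${\rm HF}_a(j)$ counts the exponents of degree $j$ in $T_1\cup\cdots\cup T_a$,
where
$$
T_i=\{\mu\in{\bf N}^{m+1}:\ |\mu|-\mu_i<k\}\,.
$$
By inclusion and exclusion,
\begin{equation}\label{orders}
o_2=|T_1\cap T_2|\,,\qquad o_3=3o_2-|T_1\cap T_2\cap T_3|\,.
\end{equation}
Fix $\mu_4,\ldots,\mu_{m+1}$ with sum $k-j$. The inequalities
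$\mu_1+\mu_3<j$ and $\mu_2+\mu_3<j$ cut out the volume $j^3/3$ in the positive
octant. Together with $\mu_1+\mu_2<j$, they cut out the volume $j^3/4$. Hence,
as $k\to\infty$,
\begin{equation}\label{ratio}
o_2\sim\frac{2k^{m+1}}{(m+1)!}\,,\qquad
\frac{o_3}{o_2}\to3-\frac34=\frac94\,.
\end{equation}

{\it Step 3: low degrees.} The ideal $\cI_{123}^p$ is zero in degrees less
than $o_3p$. These degrees therefore contribute
$$
3G_p-\binom{o_3p+2m-1}{2m}
$$
to $\chi_p$, where $G_p$ counts the monomials $y^\mu z^{\mu'}$ with
$|\mu|+|\mu'|<o_3p$ and $|\mu|<o_2p$. Such monomials satisfy
$\frac54|\mu|+|\mu'|<(o_3+\frac14o_2)p$. Comparing with the volume of this
simplex, we bound the contribution from above by
\begin{equation}\label{low}
\Bigl(3\bigl(\tfrac45\bigr)^m\bigl(o_3+\tfrac14o_2\bigr)^{2m}-o_3^{2m}\Bigr)
\frac{p^{2m}}{(2m)!}+O(p^{2m-1})\,.
\end{equation}

{\it Step 4: high degrees.} The remaining degrees contribute at most
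$\dim\coker\psi_p$. Put $g=o_2p$, and let $U$ be the plane with basis $y,z$.
Cauchy's formula gives
$$
\cA=\Sym(E^*\otimes U)=\bigoplus_{0\le i\le j}
{\mathbb S}_{i,j}(E^*)\otimes(\det U)^{i}\otimes\Sym^{j-i}U\,,
$$
where ${\mathbb S}_{i,j}$ is the Schur functor with rows of lengths $i$ and
$j$. In the summand $(i,j)$, the ideal $(y)^g$ is everything if $i\ge g$.
Otherwise it corresponds to the binary forms of degree $j-i$ divisible by
$y^{g-i}$. The same holds for $z$ and for $y-z$.

For $i<g$, the sum of the three quotients of $\Sym^{j-i}U$ has dimension at
most $3(g-i)$. The image of $\Sym^{j-i}U$ in it has dimension
$\min(3(g-i),\,j-i+1)$. So the multiplicity of ${\mathbb S}_{i,j}(E^*)$ in
$\coker\psi_p$ is at most $\max(3g-j-2i,\,0)$.

The second row of a semistandard tableau does not contain the letter $1$, so
$$
\dim{\mathbb S}_{i,j}(E^*)\le\binom{j+m-1}{m-1}\binom{i+m-2}{m-2}\,.
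$$
Hence $\dim\coker\psi_p$ is at most the number of
$(\mu,\mu',t)\in{\bf N}^m\times{\bf N}^{m-1}\times{\bf N}$ with
$|\mu|+2|\mu'|+t<3g$. This number is
\begin{equation}\label{high}
2\bigl(\tfrac92\bigr)^m o_2^{2m}\,\frac{p^{2m}}{(2m)!}+O(p^{2m-1})\,.
\end{equation}

{\it Step 5: conclusion.} By (\ref{ratio}), (\ref{low}) and (\ref{high}),
\begin{align*}
\limsup_{k\to\infty}\ \frac{(2m)!\,\kappa}{o_2^{2m}}
&\le3\cdot5^m-\bigl(\tfrac{81}{16}\bigr)^m+2\bigl(\tfrac92\bigr)^m\\
&=\bigl(\tfrac{81}{16}\bigr)^m
\Bigl(3\bigl(\tfrac{80}{81}\bigr)^m+2\bigl(\tfrac89\bigr)^m-1\Bigr)\,.
\end{align*}
The first three terms of the binomial expansion give $(81/80)^{100}>3.02$, and
we have $2(8/9)^{100}<0.001$. So the last expression is negative for
$m\ge100$. Since $\rho\sim k^m/m!$, the assertion follows from (\ref{kappa})
and (\ref{ratio}).
\qed

We next show that the first Chern class governs the numbers $\cN_B$, also in
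the presence of additional double points. Let
$$
k_1=k_2=k_3=k\,,\qquad k_4=\cdots=k_r=2\,,\qquad \gamma=\binom{n(m+1)}{m}\,.
$$

\begin{proposition}\label{asym}
Fix $m\ge4$, $n\ge1$ and an integer $\delta\ge4$. Let $B=A\sqcup A'$, where
$A\subset\{1,2,3\}$ has $a$ elements and $A'\subset\{4,\ldots,r\}$ has $s$
elements. Then, as $k\to\infty$, we have $v_a(\delta k)=O(k^{m(m+1)a})$ and
$$
\cN_B(\delta k)=n^{ma}\,v_a(\delta k)\,\bigl(\gamma k^m(\delta^m-a)\bigr)^s
+O\bigl(k^{m(m+1)a+ms-1}\bigr)\,.
$$
\end{proposition}
\proof
Put $d=\delta k$, $\theta=\sum_{i\in A}h_i$ and $\eta=\sum_{i\in A'}h_i$. The
letter $C$ denotes constants independent of $k$. For $a=0$ only Step 3 is
needed.

\smallskip
{\it Step 1: the bundle $V_A$.} On a model $Y_A$, the lines $x_i$, $i\in A$,
generically span a subbundle $\Lambda\subset{\bf C}^{m+1}$ of rank $a$. Let
$K$ be its annihilator. The bundles $\Lambda^*$ and $K^*$ are globally
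generated, and $c_1(K^*)=c_1(\Lambda^*)\le\theta$.

For $0\le t\le d$, consider the forms of degree $d-t$ on ${\bf P}(\Lambda)$
which vanish to order at least $k-t$ at the points $x_i$. On a higher model,
they extend to a subbundle $\Pi_t\subset\Sym^{d-t}\Lambda^*$. Denote the
quotient by $U_t$. It is globally generated, and it is zero for $t\ge k$.

Let $\Pi$ be the kernel of $H^0(X,\cO(d))\to V_A$. Locally on $Y_A$, choose a
splitting $({\bf C}^{m+1})^*=K\oplus\Lambda^*$. Then
$\Pi=\oplus_t\Sym^tK\otimes\Pi_t$ on a dense open set, and hence everywhere.
So $\Pi$ and $V_A$ have filtrations with the quotients $\Sym^tK\otimes\Pi_t$
and $\Sym^tK\otimes U_t$, respectively.

For $t<k$, evaluation of the derivatives of order $k-t-1$ gives a generic
isomorphism
$$
U_t\to\oplus_{i\in A}\Sym^{k-t-1}\Lambda^*\otimes\cO((d-k+1)h_i)\,.
$$
Therefore $U_t$ has rank $O(k^{a-1})$, and $c_1(U_t)\le Ck^a\theta$. Since $K$
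has rank $m+1-a$, we obtain
$$
\ch_i(\Sym^tK)\prec Ck^{m-a+i}\theta^i\quad(i\ge0)\,,\qquad
\ch_i(U_t)\prec Ck^{ai}\theta^i\quad(i\ge1)\,.
$$
Multiplying, summing over $t<k$, and using $a\le3$, we get
$$
\ch_i(V_A)\prec Ck^{m+1+3(i-1)}\theta^i\quad(i\ge1)\,.
$$
For $i\ge2$ this exponent is smaller than $(m+1)i$. Expressing the Chern
classes through the Chern character, we find
\begin{equation}\label{dom}
c_i(V_A^{\oplus n})\prec Ck^{(m+1)i}\theta^i\,,\qquad
c_i(V_A^{\oplus n})-\frac{n^ic_1(V_A)^i}{i!}\prec Ck^{(m+1)i-1}\theta^i\,.
\end{equation}
This proves the proposition for $s=0$.

\smallskip
{\it Step 2: separating the double points.} Take a model $Y_B$ which maps to
$Y_A$, and let $Q$ be the kernel of $V_B\to V_A$. It is a quotient of $\Pi$ of
the fixed rank $(m+1)s$. The map $Q\to\oplus_{i\in A'}V_{\{i\}}$ is a generic
isomorphism, so $c_1(Q)\le Ck\eta$.

If $0\to E'\to E_0\to E''\to0$ is an exact sequence of bundles, then
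$E'\otimes\det E''$ is a quotient of an exterior power of $E_0$. Hence
$K\otimes\det\Lambda^*$ and $\Pi_t\otimes\det U_t$ are globally generated. Put
$$
L'=(\det\Lambda^*)^{d}\otimes\bigotimes_{t<k}\det U_t\,.
$$
This line bundle is nef, and $c_1(L')\le Ck^4\theta$. Extensions and quotients
of nef bundles are nef, so $\Pi\otimes L'$ and $Q\otimes L'$ are nef. Writing
the Chern classes of $Q$ through those of $Q\otimes L'$ and $L'$, we get
\begin{equation}\label{domQ}
c_i(Q^{\oplus n})\prec C(k\eta+k^4\theta)^i\,.
\end{equation}
Since $\dim Y_A=ma$, we have
$$
\cN_B=\sum_{j\ge0}\int_{Y_B}c_{ma-j}(V_A^{\oplus n})\,c_{ms+j}(Q^{\oplus n})\,.
$$
The only nonzero monomial of top degree in $\theta$ and $\eta$ is
$\theta^{ma}\eta^{ms}$. By (\ref{dom}) and (\ref{domQ}), the $j$th term is
therefore $O(k^{(m+1)(ma-j)+ms+4j})$. As $m\ge4$, the terms with $j\ge1$ are
within the asserted error. The term with $j=0$ is $\cN_A$ times the degree of
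$c_{ms}(Q^{\oplus n})$ on a general fiber of $Y_B\to Y_A$.

\smallskip
{\it Step 3: the fiber.} Let $\widetilde X$ be the blow-up of ${\bf P}^m$ at
$a$ general points; its isomorphism type does not depend on them. Let $L_0$ be
$\delta H$ minus the sum of the exceptional divisors. This class is ample, and
$L_0^m=\delta^m-a$. The fiber of $\Pi$ is $H^0(\widetilde X,kL_0)$. So, for
large $k$, the restriction of $Q$ to the fiber is the interpolation bundle of
$kL_0$ for $s$ double points on $\widetilde X$, up to a change of model.
Eq.~(\ref{K}) for $\widetilde X$ shows that the required degree is
$$
k^{ms}\int\prod_{i\in A'}(1+x_i^*L_0)^{n(m+1)}+O(k^{ms-1})
=\bigl(\gamma k^m(\delta^m-a)\bigr)^s+O(k^{ms-1})\,.
$$
Together with Steps 1 and 2, this proves the assertion.
\qed

\section{Main result}

\begin{theorem}\label{main}
Let $\ell$ be any integer, and let the $\alpha_I$ be the Schur coefficients of
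$(-1)^{r-1}R_{\Sigma_1,\ldots,\Sigma_r}$ in relative dimension $\ell$
(cf. Eq.~(\ref{alpha})).
\begin{enumerate}
\item[{\rm(i)}] If $r\le2$, then for all classes of singularities we have
$\alpha_I\ge0$ for every $I$, and $\sum_I\alpha_I>0$.
\item[{\rm(ii)}] Let $r\ge3$, $m\ge100$ and $n=m+\ell\ge1$. For all large $k$,
the multisingularity
$$
\Sigma_1=\Sigma_2=\Sigma_3=\Theta_k\,,\qquad
\Sigma_4=\cdots=\Sigma_r=\Theta_2
$$
satisfies $\sum_I\alpha_I\,{\cal S}_{I^\sim}(1,\ldots,1)<0$, where the Schur
polynomials have $n$ arguments. In particular, some $\alpha_I$ is negative.
\end{enumerate}
\end{theorem}
\proof
(i) The case $r=1$ is the theorem of \cite{PW}. For $r=2$, suspend the classes
until $n\ge c$. By Proposition \ref{two}, the polynomial
$\sum_I\alpha_I{\cal S}_{I^\sim}(b)$ is the class of a nonzero effective
invariant cycle. The assertion follows from Theorem \ref{cone} and the linear
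independence of the Schur polynomials.

\smallskip
(ii) Let $\cN^\circ(d)$ be the coefficient of $t_1\cdots t_r$ in
$\log(1+\sum_B\cN_B(d)\,t^B)$. It is a polynomial in $d$ for
$d\ge3k+2(r-3)$. We compare it, for large $d$, with Eqs.~(\ref{log}) and
(\ref{nu}). By (\ref{top}) and (\ref{euler}), it has degree at most $m$, and
its coefficient of $d^m$ is
\begin{equation}\label{lead}
\lambda=(-1)^{r-1}\binom{n+c}{m}
\sum_I\alpha_I\,{\cal S}_{I^\sim}(1,\ldots,1)\,.
\end{equation}

Put $d=\delta k$ and $\tau=t_4+\cdots+t_r$. If we replace each $\cN_B$ by its
main term from Proposition \ref{asym}, then $1+\sum_B\cN_Bt^B$ becomes
$$
\exp(\gamma k^m\delta^m\tau)\sum_{A\subset\{1,2,3\}}v_{|A|}
\prod_{i\in A}\bigl(n^m\exp(-\gamma k^m\tau)\,t_i\bigr)\,.
$$
The coefficient of $t_1t_2t_3$ in its logarithm is
$n^{3m}\exp(-3\gamma k^m\tau)\,w$. The exponents $m(m+1)a+ms$ are additive in
$B$. Putting $e=3m(m+1)+m(r-3)$, we therefore have
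$$
\cN^\circ(\delta k)=n^{3m}(-3\gamma k^m)^{r-3}\,w(\delta k)+O(k^{e-1})\,.
$$
Take the $m$th difference of this relation over $\delta=4,\ldots,m+4$, and
divide by $m!\,k^m$. Denoting by $\lambda_w$ the coefficient of $d^m$ in $w$,
we get
$$
(-1)^{r-1}\lambda=n^{3m}(3\gamma k^m)^{r-3}\lambda_w+O(k^{e-m-1})\,.
$$
By Proposition \ref{three}, the first term on the right is at most
$-\epsilon'k^{e-m}$ for some $\epsilon'>0$. Hence $(-1)^{r-1}\lambda<0$ for
large $k$. In view of Eq.~(\ref{lead}), this is the assertion.
\qed

\begin{remark}\rm
The failure is not caused by the moduli in $\Theta_k$. Let $r=3$, fix $m$ and
$k$ with $\lambda_w<0$, and let $n\to\infty$. Then
$\cN_A=n^{ma}v_a+O(n^{ma-1})$, so again $\lambda<0$. For
$n\ge\binom{m+k-1}{k}$, the class $\Theta_k$ is the closure of a single
contact orbit. Its local algebra is
${\bf C}[z_1,\ldots,z_m]/(z_1,\ldots,z_m)^k$.
\end{remark}

\begin{remark}\rm
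We have not optimized the bound $m\ge100$. The theorem does not decide the
sign rule for special families with $r\ge3$, such as the Morin
multisingularities or those of Mather's nice range.
\end{remark}

\section{Examples}

The following expansions for $\ell=1$ are obtained by rewriting the residual
polynomials in \cite[Table 1]{O}. They all obey the sign rule.

\medskip

$-R_{A_0,A_0}=S_1$

$-R_{A_0,A_1}=4S_3+2S_{12}$

$R_{A_0,A_0,A_0}=4S_2+2S_{1^2}$

$-R_{A_0,A_0,A_0,A_0}=36S_3+30S_{12}+6S_{1^3}$

\medskip

To illustrate Eq.~(\ref{excess}), take $m=1$ and $\Sigma_1=\Sigma_2=A_0$. Then
$W$ is given by $f(x)/x=0$. We recover the correction term of the double point
formula:
$$
\Gamma=\frac{c_n(F)-c_n(E^*\otimes F)}{c_1(E)}=S_{\ell}\,.
$$

To illustrate (\ref{kappa}), take three simple points on a line. Then
$v_a=(d-a+1)^a$ and $w=9d-8$. On the other hand, $\cI_{123}=(yz(y-z))$ and
$\chi_p=3p^2$. So (\ref{kappa}) also gives the coefficient $9$.

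Finally, for $m=2$ and $k=1,2,3$, Eq.~(\ref{orders}) gives
$$
(o_2,o_3)=(1,2),\quad(5,11),\quad(14,31)\,.
$$
For simple points, a triple collision has exactly the order of two double
collisions. For multiple points it has a higher order, and this excess is the
source of the negative coefficients in Theorem \ref{main}.

\end{document}
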